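\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{pro}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\sW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Wf}{W_{\mathrm f}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\Vir}{\operatorname{Vir}}
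\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Cofiniteness for affine $\sW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $C_1$-cofinite modules over the principal $\sW$-algebra of any simple Lie algebra, at every level $k$ with $k+h^\vee\notin\Q_{\geqslant0}$. They are the finite length modules whose simple constituents lie in the Kac table, i.e., are labelled by a dominant weight and a dominant coweight. In particular, they form an abelian braided tensor category closed under duality. At irrational level this category is semisimple and rigid.

The proof has parallels with the method by which Dhillon and Raskin describe the adolescent Whittaker filtration, through nilpotence of modes and free fields. Their Iwahori--Whittaker model of Category $\OO$ supplies the resolutions needed to pass to submodules.
\end{abstract}

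\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Degenerate fields}

Since the work of Belavin, Polyakov and Zamolodchikov \cite{BPZ}, correlation functions in conformal field theory have been computed by inserting degenerate fields, whose null vectors turn into differential equations. Nahm \cite{Na} isolated the property of a module that is responsible for this. For a module $M$ over a vertex operator algebra, let $C_1(M)$ be the span of the vectors $w_{(-1)}m$, where $w$ has positive weight. One calls $M$ \emph{$C_1$-cofinite} if $M/C_1(M)$ is finite dimensional.

Huang \cite{Hu} has shown that the $C_1$-cofinite modules over any vertex operator algebra form a braided tensor category. Two questions then remain for each algebra. Which modules are these? And is the category abelian? Quotients and extensions of $C_1$-cofinite modules are $C_1$-cofinite, but there is no formal reason why submodules should be, cf.\ \cite{MN}.

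\subsection{$\sW$-algebras}

We answer both questions for principal $\sW$-algebras, in the range of levels where Kazhdan and Lusztig \cite{KL} constructed their tensor category for affine Lie algebras.

\subsubsection{} For the Virasoro algebra the answer is due to Creutzig, Jiang, Orosz Hunziker, Ridout and Yang \cite{CJORY}. There a Verma module modulo $C_1$ is spanned by the powers of the single mode $L_{-1}$, and one singular vector suffices to make it finite.

\subsubsection{} In higher rank $L_{-1}$ is replaced by as many modes as there are positive roots, and the null vectors are not known explicitly. The expected $C_1$-cofinite modules are the completely degenerate ones of Fateev and Lukyanov \cite{FL}, which also appear in the quantum geometric Langlands program \cite{AF,CG,FG}. To our knowledge, the classification has not been carried out before in any rank greater than one.

\subsection{Statement of the main results}

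\subsubsection{} Let $\fg$ be a simple Lie algebra with Cartan subalgebra $\fh\simeq\fh^*$ and Weyl group $\Wf$. Let $\sW$ be its universal principal $\sW$-algebra at level $k$, and put $\kappa=k+h^\vee$. We assume $\kappa\neq0$ throughout. As in \cite{DR}, we call $\kappa$ \emph{negative} if $\kappa\notin\Q_{\geqslant0}$. Thus every irrational level is negative.

\subsubsection{} Let $\OO$ be the category of $\sW$-modules that are direct sums of finite dimensional generalized eigenspaces $M_d$ of $L_0$, with $M_{d-n}=0$ for each $d$ and all integers $n\gg0$. Its simple objects $L(x)$ are indexed by $x\in\fh/\Wf$. We normalize this so that the vacuum has $x=\rho-\kappa\check\rho$. For a dominant weight $\lambda$ and a dominant coweight $\mu$, put
\[
x_{\lambda,\mu}=\lambda+\rho-\kappa(\mu+\check\rho).
\]
The set $\sK\subset\fh$ of these points is the \emph{Kac table}. Finally, we measure the size of $M\in\OO$ by its quantum dimension
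\[
\qdim M=\limsup_{q\uparrow1}\ \frac{\sum_d\dim(M_d)\,q^{\operatorname{Re}d}}{\ch\sW(q)}\ \in[0,\infty].
\]

\begin{theo}\label{t:main}
Let $\kappa$ be negative. For $M\in\OO$ the following are equivalent.
\begin{enumerate}
\item $M$ is $C_1$-cofinite.
\item $\qdim M<\infty$.
\item $M$ has finite length, and its composition factors are of the form $L(x)$ with $x\in\sK$.
\end{enumerate}
\end{theo}

Let $\sC\subset\OO$ be the full subcategory of $C_1$-cofinite modules. Write $T_\lambda$ for the Drinfeld--Sokolov reduction of the Weyl module of highest weight $\lambda$, and $\check T_\mu$ for its analogue for the Langlands dual Lie algebra.

\begin{cor}\label{c:tensor}
For negative $\kappa$, the braided tensor category $\sC$ is abelian. It is closed in $\OO$ under subquotients, extensions and contragredients. Choosing one pair $(\lambda,\mu)$ for each point of $\sK$, the fusion products $T_\lambda\boxtimes\check T_\mu$ give a basis of its Grothendieck group. The quantum dimension of every object is an integer.
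\end{cor}

\subsubsection{} For simple modules we also obtain a test that involves a single mode. Here $\gr$ refers to the Kazhdan--Kostant filtration, recalled in Section \ref{ss:kk}.

\begin{theo}\label{t:nilp}
Let $\kappa$ be negative. Then $L(x)$ is $C_1$-cofinite if and only if the symbol of $L_{-1}$ acts nilpotently on $\gr L(x)$.
\end{theo}

\subsubsection{} At irrational level the structure of $\sC$ is simpler. Let $V_\lambda$ and $\check V_\mu$ be the simple modules of highest weights $\lambda$ and $\mu$ over $\fg$ and its dual.

\begin{theo}\label{t:irr}
Let $\kappa\notin\Q$. Then $\sC$ is semisimple and rigid. Its simple objects satisfy
\[
L(x_{\lambda,\mu})\simeq L(x_{\lambda,0})\boxtimes L(x_{0,\mu}),\qquad
\dim L(x_{\lambda,\mu})/C_1=\dim V_\lambda\cdot\dim\check V_\mu .
\]
\end{theo}

\begin{re}
Some hypothesis on $\kappa$ is needed in Theorem \ref{t:main}. For $\fg=\mathfrak{sl}_3$ and $\kappa=2/3$, the simple quotient of $\sW$ is the singlet algebra of central charge $-2$ \cite{Wa}. It has uncountably many simple $C_1$-cofinite modules \cite{CMY}, whereas $\sK$ is countable. We do not classify the $C_1$-cofinite modules at positive rational levels. Nor do we prove rigidity at negative rational levels.
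\end{re}

\subsection{Relation to other work}

\subsubsection{} For $\fg=\mathfrak{sl}_2$, the classification and Theorem \ref{t:irr} go back to \cite{CJORY}. A similar classification for the algebra $W(2,2)$ was recently obtained in \cite{APRY}.

\subsubsection{} The $C_1$-cofiniteness of $T_\lambda$ follows from work of Arakawa \cite{Ar2,Ar3}. At irrational level, Arakawa and Frenkel \cite{AF} computed the characters of the modules $L(x_{\lambda,\mu})$ and realized them inside Fock modules. We rely on both results.

\subsubsection{} The closest work in higher rank is that of Creutzig, Dhillon and Nakatsuka \cite{CDN}. For simply laced $\fg$ and irrational $\kappa$, they identify the tensor category formed by the reductions of Weyl modules with the Kazhdan--Lusztig category. They allow any nilpotent element. Theorem \ref{t:irr} shows that, in the principal case, this category and its Langlands dual generate all of $\sC$, as one expects from \cite{CG,FG}. Our results hold in all types, and Theorem \ref{t:main} includes the negative rational levels, where $\sC$ is not semisimple.

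\subsection{Outline of the arguments}

\subsubsection{} Our arguments have a parallel in Section 4 of the paper \cite{DR} of Dhillon and Raskin. They characterize each positive step of the adolescent Whittaker filtration by the local nilpotence of certain modes. The modes are selected by comparing Kazhdan--Kostant degree with loop rotation degree, and the comparison is controlled by passing to free fields. It follows that each step is closed under subobjects.

Category $\OO$ lies in the first step. A similar description holds one step lower. The zeroth generalized vacuum module is $\sW$ itself, and $\gr\sW$ is the algebra of functions on the arc space $\fc_O$ of $\fc=\fh/\Wf$. We observe that a highest weight module is $C_1$-cofinite exactly when its associated graded is supported on $\fc_O$.

\subsubsection{} The modes that cut out $\fc_O$ raise energy, so they are nilpotent only after passing to the associated graded. The relevant polynomial ring is not noetherian, so this condition does not formally pass to submodules. We therefore convert it into a condition on growth, which does.

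At negative level every simple module is generated by the top vector of a Fock module. We compute symbols there, using the embeddings of $\sW$ into a Virasoro algebra tensored with free bosons. Outside the Kac table, the symbol of $L_{-1}$ is algebraically independent of the coordinates on $\fc_O$. The quantum dimension is then infinite.

\subsubsection{} For the converse, we construct for each $x\in\sK$ a $C_1$-cofinite module that has $L(x)$ as a composition factor and is acyclic for $M\mapsto M/C_1(M)$. The growth estimate confines its other composition factors to the Kac table. We then remove them one at a time, using the derived functors of $M\mapsto M/C_1(M)$.

\subsection{Organization of the paper}
Section \ref{s:prelim} fixes notation and states the results we quote. Section \ref{s:fock} embeds simple modules in Fock modules, and Section \ref{s:growth} proves the growth estimate. Section \ref{s:free} constructs the acyclic modules. We prove the classification in Section \ref{s:class} and treat irrational levels in Section \ref{s:irr}.

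\section{Preliminary material}\label{s:prelim}

\subsection{Notation}

\subsubsection{} We identify $\fh$ with $\fh^*$ by the invariant form for which long roots have squared length two. Let $r$ be the rank, $\alpha_i$ the simple roots, and $s_i$ the simple reflections. For a root $\alpha$ with coroot $\check\alpha$, put $\kappa_\alpha=2\kappa/(\alpha,\alpha)$, and abbreviate $\kappa_i=\kappa_{\alpha_i}$. Then
\begin{equation}\label{e:kac}
\sK=\{x\in\fh:\ (x,\check\alpha_i)\in\Z_{>0}-\kappa_i\Z_{>0}\ \text{ for all } i\}.
\end{equation}
We fix $b$ with $b^2=\kappa$ and put $x_0=\rho-\kappa\check\rho$.

\subsubsection{} A vector is \emph{homogeneous} if it lies in a generalized eigenspace of $L_0$. Inequalities between characters are coefficientwise. We write $M'$ for the contragredient of $M$, and $M/C_1$ for $M/C_1(M)$. The number of $r$-coloured partitions of $n$ is $p_r(n)$.

\subsection{Free fields}

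\subsubsection{} Let $\pi$ be the Heisenberg vertex algebra of $\fh$, with $[u_m,u'_n]=m(u,u')\delta_{m,-n}$. For an orthonormal basis $u^a$ of $\fh$, give it the conformal vector
\[
\omega=\Big(\tfrac12\sum_a u^a_{-1}u^a_{-1}+b^{-1}(x_0)_{-2}\Big)|0\rangle.
\]
Let $\F_x$ be the Fock module on which $u_0$ acts by $b^{-1}(u,x_0-x)$. Its top vector $e_x$ has weight
\[
\Delta(x)=\frac{(x,x)-(x_0,x_0)}{2\kappa},
\]
and $\F_x'\simeq\F_{-x}$.

\subsubsection{} We regard $\sW$ as a subalgebra of $\pi$ through the Miura map, which is injective at every level. We use the following standard facts; see \cite[Chapter 15]{FBZ} and \cite{Ar1,ACL,AF}.
\begin{enumerate}
\item[(W1)] The algebra $\sW$ is freely generated by elements $W^1=\omega,W^2,\dots,W^r$. Their weights $d_j$ are the degrees of basic invariants $P_j\in\C[\fh]^{\Wf}$. As a polynomial in the Heisenberg generators, $W^j$ equals $P_j$ plus terms of lower degree. Its coefficients are Laurent polynomials in $b$.
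\item[(W2)] For each $i$, the decomposition $\fh=\C\alpha_i\oplus\alpha_i^\perp$ gives $\pi=\pi_i\otimes\pi_i^\perp$, and
\[
\sW\subset\sW_i:=\Vir_i\otimes\,\pi_i^\perp .
\]
Here $\Vir_i\subset\pi_i$ is the $\sW$-algebra of $\mathfrak{sl}_2$ with parameter $\kappa_i$. Correspondingly $\F_x=\F^{i}_y\otimes\F^\perp$ with $y=(x,\check\alpha_i)$, and $\F^\perp$ is unchanged if $x$ is replaced by $s_ix$.
\item[(W3)] The Zhu algebra of $\sW$ is $\C[\fh]^{\Wf}$, and it acts on $e_x$ by evaluation at $x$. Write $W^j(z)=\sum_nW^j_nz^{-n-d_j}$. For any fixed ordering, the ordered monomials in the $W^j_{-n}$, $n\geqslant1$, give a basis of the Verma module $M(x)$.
\end{enumerate}
The simple quotient of $M(x)$ is $L(x)$. We call $W^j_{-n}$ \emph{polar} if $0<n<d_j$ and \emph{regular} if $n\geqslant d_j$. The regular modes are the $W^j_{(-m)}$ with $m\geqslant 1$, and $\ch\sW$ counts the monomials in them.

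\subsection{The Kazhdan--Kostant filtration}\label{ss:kk}

Give the modes of $W^j$ degree $d_j$. For a highest weight module $M$, let $F_nM$ be the span of the monomials of degree at most $n$, applied to the top vector. The modes of an element of $\sW$ of weight $d$ raise this filtration by at most $d$. The graded space $\gr M$ is a quotient of the polynomial ring in the symbols of the $W^j_{-n}$, $n\geqslant1$. The polar modes generate the ideal of $\fc_O$ in this ring, cf.\ \cite[Section 4]{DR}.

\subsection{Category $\OO$}

For $\kappa\in\Q_{<0}$ we use two consequences of \cite{DR}.
\begin{enumerate}
\item[(O1)] Verma modules have finite length. Indeed, this holds for affine Lie algebras at negative level. There is an exact reduction functor taking Verma modules to Verma modules, and simple modules to simple modules or zero; see \cite{Ar1} and \cite[Theorem 5.2.1]{DR}.
\item[(O2)] Every object of finite length is a quotient of a finite successive extension of Verma modules. This is shown for the Iwahori--Whittaker model in the proof of \cite[Lemma 5.1.6]{DR}. It transfers to $\OO$ by \cite[Theorem 5.1.4 and Lemma 5.1.7]{DR}.
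\end{enumerate}

\subsection{The Virasoro algebra}

For $\fg=\mathfrak{sl}_2$ we index modules by $y=(x,\check\alpha)$. The following is due to Feigin and Fuchs \cite{FF}; see also \cite{Fr,IK}.
\begin{enumerate}
\item[(V1)] The determinant of $M(y)\to\F_y$ in degree $n$ is a nonzero constant times
\[
\prod_{k,l\geqslant1}(y-k+\kappa l)^{p_1(n-kl)} .
\]
\item[(V2)] Let $\kappa\notin\Q$ and $y=k-\kappa l$ with $k,l\geqslant1$. Then $M(y)$ has exactly one nonzero proper submodule. It is a simple Verma module, generated in degree $kl$. Moreover $\F_y\simeq M(y)'$. So $e_y$ generates a simple submodule of $\F_y$, and the quotient is that same simple Verma module.
\end{enumerate}

\subsection{Reductions of Weyl modules}

\subsubsection{} Put
\[
p_{\lambda,\mu}(q)=\frac{\sum_{w\in\Wf}(-1)^{\ell(w)}q^{(\lambda+\rho-w(\lambda+\rho),\,\mu+\check\rho)}}{\prod_{\alpha>0}\big(1-q^{(\alpha,\check\rho)}\big)} .
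\]
By the Weyl character formula this is a polynomial, and $p_{\lambda,\mu}(1)=\dim V_\lambda\cdot\dim\check V_\mu$. We quote the following from \cite[Theorem 2.3 and Sections 3--4]{AF}.
\begin{enumerate}
\item[(T1)] Let $\kappa\notin\Q$ and $x=x_{\lambda,\mu}$. The submodule $\sW e_x\subset\F_x$ is simple and has character $q^{\Delta(x)}p_{\lambda,\mu}(q)\ch\sW$. It is the intersection of the subspaces $\sW_ie_x$, $1\leqslant i\leqslant r$.
\end{enumerate}

\subsubsection{} We also need to vary the level. Let $A=\C[b^{\pm1}]$, with $b$ now a variable, and use boldface for $A$-forms. The $A$-forms of the $\sW$-algebras of $\fg$ and of its dual are the same subalgebra $\mathbf W$ of $\pi\otimes A$. Indeed, both are saturated, since the Miura map is always injective, and they agree at irrational levels by Feigin--Frenkel duality.

The BRST complex and the map from a Weyl module to a Wakimoto module are defined over $A$. The reduction of a Weyl module is concentrated in degree zero at every level \cite[Theorem 2.1]{AF}, so it commutes with specialization. Its map to the Fock module is injective at irrational levels \cite[Section 3]{AF}, hence injective over $A$. This gives the first statement below.
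\begin{enumerate}
\item[(T2)] There are graded $\mathbf W$-submodules $\mathbf T_\lambda\subset\mathbf F_{x_{\lambda,0}}$ and $\check{\mathbf T}_\mu\subset\mathbf F_{x_{0,\mu}}$, nonzero in the lowest degree. Their fibres at any $b\neq0$ are $T_\lambda$ and $\check T_\mu$.
\item[(T3)] At every level, $\dim T_\lambda/C_1=\dim V_\lambda$ and $\dim\check T_\mu/C_1=\dim\check V_\mu$.
\end{enumerate}
For (T3), Arakawa shows that the functor $M\mapsto M/\langle w_{(-2)}m\rangle$ intertwines quantum and classical Drinfeld--Sokolov reduction on finitely generated objects of the Kazhdan--Lusztig category; see \cite{Ar2} and \cite[Section 7]{Ar3}. It takes a Weyl module to $\C[\fg^*]\otimes V_\lambda$. Hence it takes $T_\lambda$ to the free $\C[\fc]$-module $\C[\fc]\otimes V_\lambda$, whose fibre at the origin is $T_\lambda/C_1$.

\section{Simple modules inside Fock modules}\label{s:fock}

In this section we show that, at negative level, each simple module is generated by the top vector of a suitable Fock module.

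\subsection{A determinant}

Formulas of the following kind are familiar in the physics literature, cf.\ \cite{BS}, and the reduction to rank one is standard, cf.\ \cite{BFN}. We include a proof that covers all types and levels.

\begin{pro}\label{p:det}
For any $\kappa\neq0$, the determinant $D_n(x)$ of $M(x)\to\F_x$ in degree $n$ is a nonzero constant times
\[
\prod_{\alpha>0}\ \prod_{k,l\geqslant1}\big((x,\check\alpha)-k+\kappa_\alpha l\big)^{p_r(n-kl)} .
\]
\end{pro}

\begin{proof}
\emph{Step 1.} We compute the leading term. Put $\nu=b^{-1}(x_0-x)$. By (W1), for $m\neq0$ the operator $W^j_m$ on $\F_x$ equals the Heisenberg mode $(dP_j(\nu))_m$, up to terms of degree at most $d_j-2$ in $\nu$. So the leading term of $D_n$ is the determinant of the Jacobian matrix of $(P_1,\dots,P_r)$, acting on the degree $n$ part of $\operatorname{Sym}(\fh\otimes t^{-1}\C[t^{-1}])$.

This is the $N$th power of the Jacobian determinant, where $rN$ is the total number of parts of all $r$-coloured partitions of $n$. Exactly $p_r(n-kl)$ of these partitions have at least $l$ parts of size $k$ in a given colour. Hence $N=\sum_{k,l\geqslant1}p_r(n-kl)$. The Jacobian determinant is a nonzero multiple of $\prod_{\alpha>0}(\alpha,\nu)$. Thus $D_n$ and the displayed product have proportional leading terms, and the ratio is a unit of $A$.

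\emph{Step 2.} Let $\kappa\notin\Q$, and let $H_{\alpha,k,l}$ be the hyperplane $(x,\check\alpha)=k-\kappa_\alpha l$. We claim that on it the map has corank at least $p_r(n-kl)$. We use induction on the height of $\alpha$.

If $\alpha=\alpha_i$, the image lies in $\sW_ie_x$. By (V2), this has codimension $p_r(n-kl)$ in degree $n$.

Otherwise, choose $i$ such that $s_i\alpha$ is positive and of smaller height. The function $y=(x,\check\alpha_i)$ is not constant on $H_{\alpha,k,l}$. So at a very general point of the hyperplane, (V1) shows that $\F^i_y$ and $\F^i_{-y}$ are both isomorphic to the Verma module $M(y)=M(-y)$. Hence $\F_x\simeq\F_{s_ix}$ as $\sW_i$-modules, and the coranks at $x$ and $s_ix\in H_{s_i\alpha,k,l}$ agree. A lower bound on the corank is a closed condition, so the claim follows.

\emph{Step 3.} For irrational $\kappa$ the hyperplanes are distinct, so the product divides $D_n$. By Step 1 the two agree up to a unit of $A$. This is an identity between polynomials in $x$ and $b^{\pm1}$, so it holds for all $b\neq0$.
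\end{proof}

\subsection{The choice of chamber}

Let $\kappa$ be negative. Then there is a $\Q$-linear map $\phi:\C\to\mathbb R$ with $\phi(1)>0$ and $\phi(-\kappa)>0$, and we fix one. Call $x$ \emph{dominant} if $\phi((x,\check\alpha_i))\geqslant0$ for all $i$.

Every $\Wf$-orbit contains a dominant point. For $x\in\sK$ all these inequalities are strict. So the points of $\sK$ are dominant, have trivial stabilizers, and lie in distinct orbits.

\begin{cor}\label{c:socle}
If $\kappa$ is negative and $x$ is dominant, then $\F_x\simeq M(-x)'$. In particular $\sW e_x\simeq L(x)$ is the unique simple submodule of $\F_x$, and $L(x)'\simeq L(-x)$.
\end{cor}

\begin{proof}
For $\alpha>0$ and $k,l\geqslant1$ we have $\phi((-x,\check\alpha))\leqslant0<\phi(k-\kappa_\alpha l)$. By Proposition \ref{p:det}, the map $M(-x)\to\F_{-x}$ is an isomorphism. Now pass to contragredients.
\end{proof}

\section{Symbols and growth}\label{s:growth}

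We next bound the characters of simple modules from below, by computing Kazhdan--Kostant symbols in free fields.

\subsection{Independence of symbols}

\begin{lem}\label{l:indep}
Let $\kappa\neq0$.
\begin{enumerate}
\item[(a)] We have $\ch(\sW e_x)\geqslant q^{\Delta(x)}\ch\sW$.
\item[(b)] Let $N$ be the tensor product of a Verma module for $\Vir_i$ and a Fock module for $\pi_i^\perp$. Let $v\in N$ be nonzero and homogeneous of weight $d$. Then
\[
\ch(\sW v)\geqslant\frac{q^d}{1-q}\,\ch\sW .
\]
If $v$ is the top vector, the symbol of $L_{-1}$ is not nilpotent on $\gr(\sW v)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (b). Write $L^i_n$ for the modes of $\Vir_i$. Filter $N$ by giving these degree two and the Heisenberg modes degree one. Then $\gr N$ is the polynomial ring in the negative modes. The nonnegative modes do not raise the filtration, so their symbols act by zero. The generating fields of $\sW_i$ therefore act on $\gr N$ through multiplication by the series
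\[
L^i(z)=\sum_{n\geqslant1}L^i_{-n}z^{n-2},\qquad u(z)=\sum_{n\geqslant1}u_{-n}z^{n-1}\quad(u\in\alpha_i^\perp).
\]

The element $W^j\in\sW_i$ has weight $d_j$. So it has degree at most $d_j$ in the generators of $\sW_i$, and its part of degree $d_j$ involves no derivatives. By (W1), that part is $P_j$, regarded as a function on $\fh/s_i$. Hence the modes of $W^j$ raise the filtration of $N$ by at most $d_j$. Their symbols are the coefficients of $P_j(L^i(z),u(z))$. In particular, the symbol of $L_{-1}=W^1_{-1}$ is $L^i_{-1}$, because the series $u(z)$ have no poles.

After setting $L^i_{-1}=0$, the symbols of the regular modes become the pullbacks of the coordinates on $\fc_O$ along $(\fh/s_i)_O\to\fc_O$. The map $\fh/s_i\to\fc$ is generically \'etale, so it is dominant on every jet scheme. These pullbacks are therefore algebraically independent.

It follows that $L^i_{-1}$ and the symbols of the regular modes are algebraically independent. Indeed, given a relation, divide by the largest possible power of $L^i_{-1}$ and then set $L^i_{-1}=0$. As $\gr N$ is a domain, the ordered monomials in $L_{-1}$ and the regular modes take $v$ to linearly independent vectors. This proves the inequality.

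If $v$ is the top vector, the inclusion $\sW v\to N$ respects filtrations, and $L_{-1}^nv$ has symbol $(L^i_{-1})^n\neq0$ in $\gr_{2n}N$. So $L_{-1}^nv\notin F_{2n-1}(\sW v)$ for every $n$.

For (a), filter $\F_x$ by polynomial degree. The symbols of the regular modes are the pullbacks of the coordinates along $\fh_O\to\fc_O$. They are algebraically independent for the same reason.
\end{proof}

\subsection{Consequences}

\begin{pro}\label{p:growth}
Let $\kappa$ be negative and $x$ dominant. Then $\ch L(x)\geqslant q^{\Delta(x)}\ch\sW$. If $x\notin\sK$, then $\qdim L(x)=\infty$, and the symbol of $L_{-1}$ is not nilpotent on $\gr L(x)$.
\end{pro}

\begin{proof}
By Corollary \ref{c:socle}, $L(x)=\sW e_x$, so Lemma \ref{l:indep}(a) gives the first claim. If $x\notin\sK$, then by \eqref{e:kac} there is an $i$ with $y=(x,\check\alpha_i)\notin\Z_{>0}-\kappa_i\Z_{>0}$. By (V1), $\F^i_y$ is a Verma module. So Lemma \ref{l:indep}(b) applies to $N=\F_x$.
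\end{proof}

\begin{cor}\label{c:nec}
Let $\kappa$ be negative and $M\in\OO$.
\begin{enumerate}
\item[(a)] If $N\subsetneq M$ is a submodule, then $\qdim M\geqslant\qdim N+1$.
\item[(b)] If $\qdim M<\infty$, then $M$ has length at most $\qdim M$, and its composition factors are of the form $L(x)$ with $x\in\sK$.
\end{enumerate}
\end{cor}

\begin{proof}
The nonzero module $M/N$ has a simple subquotient $L(x)$. Hence $\ch M\geqslant\ch N+q^{\Delta(x)}\ch\sW$, which gives (a). Part (a) bounds the length of chains of submodules. The rest of (b) follows from Proposition \ref{p:growth}, as $\qdim$ does not increase on passing to subquotients.
\end{proof}

\section{Free modules}\label{s:free}

The results of this section hold for every $\kappa\neq0$. We introduce a class of modules on which $M\mapsto M/C_1$ is exact, and attach one of them to each point of the Kac table.

\subsection{Generation by regular modes}

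Let $M\in\OO$, and let $E$ be a graded complement to $C_1(M)$. Consider the map
\begin{equation}\label{e:span}
\sW\otimes E\to M,\qquad w\otimes e\mapsto w_{(-1)}e .
\end{equation}
Write $\sW_+$ for the part of $\sW$ of positive weight.

\begin{lem}\label{l:span}
The map \eqref{e:span} is surjective, and $C_1(M)$ is the image of $\sW_+\otimes E$. If $E$ is finite dimensional, then $\qdim M\leqslant\dim E$. If moreover \eqref{e:span} is not injective, then $\qdim M\leqslant\dim E-1$.
\end{lem}

\begin{proof}
We use the decreasing filtration of Li \cite{Li}. Its $p$th term on $M$ is spanned by the vectors $w^1_{(-1-n_1)}\cdots w^s_{(-1-n_s)}m$ with $n_j\geqslant0$ and $\sum n_j\geqslant p$. It is finite in each weight. The associated graded $R$ of $\sW$ is a commutative algebra under the $(-1)$-product, and it is a polynomial ring by (W1). The associated graded of $M$ is an $R$-module, whose quotient by the augmentation ideal is $M/C_1$.

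By the graded Nakayama lemma, $R\otimes E$ surjects onto this module. So \eqref{e:span} is surjective. The image of $\sW_+\otimes E$ lies in $C_1(M)$ and spans $M$ together with $E$, so it equals $C_1(M)$. Surjectivity also gives $\ch M\leqslant\ch E\cdot\ch\sW$.

If \eqref{e:span} is not injective, then comparing characters shows that the map out of $R\otimes E$ has a kernel. As $R$ is a domain, the kernel contains a shifted copy of $R$. Hence $\ch M\leqslant(\ch E-q^d)\ch\sW$ for some $d$.
\end{proof}

\subsubsection{} We can now describe $C_1$-cofiniteness by nilpotence. As in \cite[Section 4]{DR}, the point is to compare energy with Kazhdan--Kostant degree.

\begin{pro}\label{p:polar}
A highest weight module $M$ is $C_1$-cofinite if and only if the symbols of all polar modes are nilpotent on $\gr M$.
\end{pro}

\begin{proof}
If they are nilpotent, then $\gr M$ is finitely generated over the symbols of the regular modes. So $M/C_1$ is finite dimensional.

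Conversely, let $E$ be finite dimensional, say $E\subset F_cM$. Let $v$ be the top vector and $\Delta$ its weight. Lemma \ref{l:span} gives $M_{\Delta+n}\subset F_{n+c}M$. For a polar mode $W^j_{-m}$ we have $m<d_j$. So for large $n$,
\[
(W^j_{-m})^nv\in F_{nm+c}M\subset F_{nd_j-1}M .\qedhere
\]
\end{proof}

\subsection{Exactness}

We call $M\in\OO$ \emph{free} if \eqref{e:span} is bijective. By Lemma \ref{l:span} this is equivalent to
\[
\ch M=\ch(M/C_1)\cdot\ch\sW,
\]
so it does not depend on $E$. Verma modules are free. Indeed, order the basis in (W3) with the regular modes on the left. Then $M(x)/C_1$ is spanned by monomials in the polar modes, whence $\ch(M(x)/C_1)\ch\sW\leqslant\ch M(x)$.

\begin{lem}\label{l:exact}
Let $0\to N\to M\to Q\to0$ be exact in $\OO$, with $Q$ free. Then
\[
0\to N/C_1\to M/C_1\to Q/C_1\to0
\]
is exact. Moreover, $N$ is free if and only if $M$ is.
\end{lem}

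\begin{proof}
Right exactness is clear. Let $E_N$ be a graded complement to $C_1(N)$ in $N$. Let $E_Q\subset M$ be a graded lift of a complement to $C_1(Q)$ in $Q$. Then $E_N+E_Q$ contains a graded complement to $C_1(M)$. By Lemma \ref{l:span},
\[
C_1(M)=(\sW_+)_{(-1)}E_N+(\sW_+)_{(-1)}E_Q .
\]
The first summand lies in $C_1(N)$. The second injects into $Q$, since $Q$ is free. So $C_1(M)\cap N=C_1(N)$. The last assertion follows by comparing characters.
\end{proof}

\subsection{Nahm's inequality}

The next lemma goes back to Nahm \cite{Na} and Miyamoto \cite{Mi}. We recall the argument, since we need the exact bound. An intertwining operator is called \emph{surjective} if its coefficients span the target.

\begin{lem}\label{l:nahm}
Let $M_1,M_2\in\sC$ and $M\in\OO$. Suppose there is a surjective, possibly logarithmic, intertwining operator $\sY$ from $M_1\otimes M_2$ to $M$. Then
\[
\dim M/C_1\leqslant\dim(M_1/C_1)\cdot\dim(M_2/C_1).
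\]
\end{lem}

\begin{proof}
For $\theta$ in the graded dual of $M/C_1$, put $f(m_1,m_2)=\theta(\sY(m_1,z)m_2)$. For $w\in\sW_+$, the iterate and commutator formulas give
\begin{align*}
f(w_{(-1)}m_1,m_2)&=\sum_{j\geqslant0}z^{-j-1}f(m_1,w_{(j)}m_2),\\
f(m_1,w_{(-1)}m_2)&=\sum_{j\geqslant0}(-z)^{-j-1}f(w_{(j)}m_1,m_2).
\end{align*}
Both identities lower the total weight. Let $E_1$ and $E_2$ be graded complements to $C_1(M_1)$ and $C_1(M_2)$. By induction, every value of $f$ is a combination of its values on a basis of $E_1\otimes E_2$, with coefficients in $\C[z^{\pm1}]$ independent of $\theta$.

Since $\partial_zf(m_1,m_2)=f(L_{-1}m_1,m_2)$, these basic values solve a fixed first order linear system of size $\dim E_1\cdot\dim E_2$. The solution determines $\theta$, because $\sY$ is surjective.
\end{proof}

\subsection{Main construction}

\begin{pro}\label{p:standard}
Let $\kappa\neq0$ and $x=x_{\lambda,\mu}$. There is a free, $C_1$-cofinite module $M_{\lambda,\mu}$ with the following properties.
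\begin{enumerate}
\item[(a)] Its character is $q^{\Delta(x)}p_{\lambda,\mu}(q)\ch\sW$, and $\dim M_{\lambda,\mu}/C_1=p_{\lambda,\mu}(1)$.
\item[(b)] The Zhu algebra acts on its top line by evaluation at $x$.
\item[(c)] There is a surjective intertwining operator from $T_\lambda\otimes\check T_\mu$ to $M_{\lambda,\mu}$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1.} The Heisenberg intertwining operator
\[
\sY:\mathbf F_{x_{\lambda,0}}\otimes\mathbf F_{x_{0,\mu}}\to z^{-(\lambda,\mu)}\,\mathbf F_{x_{\lambda,\mu}}(\!(z)\!)
\]
is defined over $A$. Its exponent is the pairing of the momenta $-\lambda/b$ and $b\mu$, and does not depend on $b$. Its leading coefficient on the top vectors is $e_x$.

Let $\mathbf M$ be the $A$-span of the coefficients of $\sY(m_1,z)m_2$, for $m_1\in\mathbf T_\lambda$ and $m_2\in\check{\mathbf T}_\mu$. By the commutator formula, it is a graded $\mathbf W$-submodule of $\mathbf F_{x_{\lambda,\mu}}$. Since $A$ is a principal ideal domain, its graded pieces are free of finite rank. The lowest is a nonzero submodule of $Ae_x$.

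Define $M_{\lambda,\mu}$ as the fibre of $\mathbf M$ at the given value of $b$. This need not embed in $\F_x$. Properties (b) and (c) hold by construction. Put $n=p_{\lambda,\mu}(1)$. By (T3) and Lemmas \ref{l:span} and \ref{l:nahm},
\begin{equation}\label{e:bound}
\qdim M_{\lambda,\mu}\leqslant\dim M_{\lambda,\mu}/C_1\leqslant n .
\end{equation}

\emph{Step 2.} The series $q^{-\Delta(x)}\ch M_{\lambda,\mu}$ does not depend on $b$, so we may compute it at a convenient point. Choose $b$ with $\kappa$ irrational, outside the countable set where $\mathbf F_{x_{\lambda,\mu}}/\mathbf M$ has torsion. There $M_{\lambda,\mu}$ embeds in $\F_x$ and contains $\sW e_x$. By (T1), the latter has quantum dimension $n$. So \eqref{e:bound} and Corollary \ref{c:nec}(a) force $M_{\lambda,\mu}=\sW e_x$. This gives the character in (a) at every level.

\emph{Step 3.} It follows that $\qdim M_{\lambda,\mu}=n$ at every level. Thus \eqref{e:bound} consists of equalities, and $M_{\lambda,\mu}$ is free by the last assertion of Lemma \ref{l:span}.
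\end{proof}

\section{The classification}\label{s:class}

From now on $\kappa$ is negative. It remains to extract the simple module $L(x_{\lambda,\mu})$ from $M_{\lambda,\mu}$.

\subsection{The Kac table}

\begin{pro}\label{p:suff}
For every $x\in\sK$, the module $L(x)$ is $C_1$-cofinite.
\end{pro}

\begin{proof}
Write $x=x_{\lambda,\mu}$. By Proposition \ref{p:standard} and Corollary \ref{c:nec}, $M_{\lambda,\mu}$ has finite length. It contains $L(x)$ once, and its other composition factors are of the form
\begin{equation}\label{e:lower}
L(x'),\qquad x'\in\sK,\quad\Delta(x')\in\Delta(x)+\Z_{>0}.
\end{equation}
If $\kappa\notin\Q$, then $M_{\lambda,\mu}$ and $L(x)$ have the same character by (T1). So they are isomorphic, and we are done. Suppose then that $\kappa\in\Q_{<0}$.

\emph{Step 1.} We derive the right exact functor $M\mapsto M/C_1$ on the category of finite length objects of $\OO$. By Lemma \ref{l:exact}, free modules are closed under extensions. So by (O1) and (O2), every object is a quotient of a free module of finite length.

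Lemma \ref{l:exact} also shows, by descending induction, that the cycles in a bounded above acyclic complex of free modules are free. By the same lemma, such a complex stays acyclic modulo $C_1$. Thus the free modules form an adapted class in the sense of \cite[III.6]{GM}. We obtain functors $H_n$, $n\geqslant0$, with long exact sequences. They satisfy $H_0(M)=M/C_1$, and $H_n(M)=0$ for $M$ free and $n>0$.

Call $M$ \emph{homologically finite} if every $H_n(M)$ is finite dimensional. If two terms of a short exact sequence have this property, so does the third. The modules $M_{\lambda,\mu}$ have it, being free and $C_1$-cofinite.

\emph{Step 2.} The set $\sK$ lies in a lattice of the real span of the roots. As $\kappa<0$, only finitely many of its points have $\Delta(x')$ greater than a given number. So we may prove by descending induction on $\Delta(x)$ that $L(x)$ is homologically finite.

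Choose submodules $N_1\subset N_2\subset M_{\lambda,\mu}$ with $N_2/N_1\simeq L(x)$. The composition factors of $N_1$ and of $M_{\lambda,\mu}/N_2$ are of the form \eqref{e:lower}. By induction, both modules are homologically finite. Hence so is $N_2$, and then so is $L(x)$. In particular $H_0(L(x))$ is finite dimensional.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:span} shows that (1) implies (2). Corollary \ref{c:nec} shows that (2) implies (3). Extensions of $C_1$-cofinite modules are $C_1$-cofinite, so (3) implies (1) by Proposition \ref{p:suff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nilp}]
The mode $L_{-1}$ is polar, so one direction is Proposition \ref{p:polar}. For the other, take $x$ dominant. If the symbol of $L_{-1}$ is nilpotent, then $x\in\sK$ by Proposition \ref{p:growth}. Now apply Proposition \ref{p:suff}.
\end{proof}

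\begin{proof}[Proof of Corollary \ref{c:tensor}]
Condition (2) of Theorem \ref{t:main} is stable under subquotients, extensions and contragredients. So $\sC$ is abelian and has the stated closure properties. By \cite{Hu}, the $C_1$-cofinite grading-restricted generalized modules form a braided tensor category, whose product $\boxtimes$ represents intertwining operators.

Proposition \ref{p:standard}(c) gives a surjection $T_\lambda\boxtimes\check T_\mu\to M_{\lambda,\mu}$. The universal intertwining operator is surjective. So by (T3) and Lemmas \ref{l:span} and \ref{l:nahm}, the source has quantum dimension at most $p_{\lambda,\mu}(1)=\qdim M_{\lambda,\mu}$. By Corollary \ref{c:nec}(a), applied to a pair of submodules $0\subsetneq K$ of the source, a nonzero kernel $K$ would have a simple subquotient $L(x')$. The character of the source would then be at least $\ch M_{\lambda,\mu}+q^{\Delta(x')}\ch\sW$, by Proposition \ref{p:growth}. This contradicts the bound. Hence
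\begin{equation}\label{e:fusion}
T_\lambda\boxtimes\check T_\mu\simeq M_{\lambda,\mu}.
\end{equation}

For irrational $\kappa$ these modules are the simple ones. For rational $\kappa$, their classes are unitriangular in those of the simple modules by \eqref{e:lower}, with finitely many points of $\sK$ above any given one. In both cases they form a basis. So for $M\in\sC$, the series $\ch M/\ch\sW$ is a finite integral combination of powers of $q$. Thus $\qdim M$ is an integer.
\end{proof}

\section{Irrational levels}\label{s:irr}

In this section $\kappa\notin\Q$. We apply Lemma \ref{l:indep} once more, this time to rule out extensions.

\subsection{Semisimplicity}

\begin{pro}\label{p:ss}
For $x,x'\in\sK$, every exact sequence $0\to L(x)\to E\to L(x')\to0$ in $\OO$ splits.
\end{pro}

\begin{proof}
Suppose that it does not. Then $\Delta(x')-\Delta(x)$ is an integer. Passing to contragredients if necessary, we may assume that it is nonnegative. Note that $\qdim E<\infty$.

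\emph{Step 1.} Suppose $\Delta(x')>\Delta(x)$. The module $E'$ has simple head $L(-x)$, and the top line of $E'$ maps onto that of the head. So $E'$ is a quotient of $M(-x)$. By Corollary \ref{c:socle}, $E$ embeds in $\F_x$.

For each $i$, (V2) shows that $\F_x/\sW_ie_x$ is the tensor product of a Verma module and a Fock module. By Lemma \ref{l:indep}(b), its nonzero $\sW$-submodules have infinite quantum dimension. So $E\subset\sW_ie_x$ for all $i$. By (T1), $E\subset\sW e_x=L(x)$, which is absurd.

\emph{Step 2.} Suppose $\Delta(x')=\Delta(x)$. If the two dimensional top space of $E$ were semisimple over the Zhu algebra, a complementary line to the top of $L(x)$ would generate a complement to $L(x)$. So $x=x'$. As $x$ has trivial stabilizer, $\fh\to\fc$ is \'etale at $x$. Hence the top space is $\C[\epsilon]/\epsilon^2$, with the Zhu algebra acting by evaluation at $x+\epsilon\xi$ for some $\xi\neq0$.

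Let $\widetilde\F$ be the Fock module $\F_{x+\epsilon\xi}$ over $\C[\epsilon]/\epsilon^2$, with top vector $e$. Both $E$ and $\sW e\subset\widetilde\F$ are generated by their top spaces, and these are isomorphic modules over the Zhu algebra. Neither has a nonzero submodule that misses the top; for $\widetilde\F$ this follows from Corollary \ref{c:socle}. A module with these properties is determined by its top space. So $E\simeq\sW e$.

\emph{Step 3.} Choose $i$ with $(\xi,\check\alpha_i)\neq0$, and write $y=(x,\check\alpha_i)=k-\kappa_il$. Let $T\subset\widetilde\F$ be the copy of $\sW_ie_x$ inside $\epsilon\widetilde\F\simeq\F_x$. The image $\bar e$ of $e$ in $\widetilde\F/T$ is a highest weight vector for $\sW_i$. We claim that it generates a Verma module for $\Vir_i$.

If not, then by (V2) it is killed by a nonzero combination $s$ of ordered monomials of degree $kl$ in the $L^i_{-n}$. Thus $se=\epsilon s'e$ for another such combination $s'$. So $s-\epsilon s'$ lies in the kernel of the matrix in (V1), taken in degree $kl$ and evaluated at $y+\epsilon(\xi,\check\alpha_i)$. This vector is nonzero modulo $\epsilon$, so the determinant vanishes in $\C[\epsilon]/\epsilon^2$. But $\kappa_i$ is irrational, so by (V1) the determinant has a simple zero at $y$. This proves the claim.

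Now Lemma \ref{l:indep}(b) gives $\qdim\sW\bar e=\infty$. This is impossible, as $\sW\bar e$ is a quotient of $E$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{t:irr}]
Semisimplicity follows from Theorem \ref{t:main} and Proposition \ref{p:ss}. We saw in the proof of Proposition \ref{p:suff} that $M_{\lambda,\mu}\simeq L(x_{\lambda,\mu})$. Likewise $T_\lambda\simeq L(x_{\lambda,0})$ and $\check T_\mu\simeq L(x_{0,\mu})$ by \cite[Theorem 2.3]{AF}. So the two displayed formulas follow from \eqref{e:fusion} and Proposition \ref{p:standard}(a).

For rigidity we use a theorem of Etingof and Penneys \cite{EP}: a semisimple braided r-category of moderate growth is rigid. Here an r-category is one with a duality $Y\mapsto Y'$ and natural isomorphisms $\Hom(X\boxtimes Y,\mathbf 1)\simeq\Hom(X,Y')$. For moderate growth, it suffices that $\dim\operatorname{End}(X^{\boxtimes n})$ grow at most exponentially for every $X$.

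The category $\sC$ is closed under contragredients. Its unit $\sW=L(x_0)$ is self-dual by Corollary \ref{c:socle}, since $-x_0$ is conjugate to $x_0$. So the usual symmetries of intertwining operators make $\sC$ an r-category, cf.\ \cite{ALSW}. By Corollary \ref{c:nec} and Lemmas \ref{l:span} and \ref{l:nahm}, the length of $X^{\boxtimes n}$ is at most $(\dim X/C_1)^n$. Hence
\[
\dim\operatorname{End}(X^{\boxtimes n})\leqslant(\dim X/C_1)^{2n},
\]
and the theorem applies.
\end{proof}

\begin{thebibliography}{CJORY}

\bibitem[ACL]{ACL} T.~Arakawa, T.~Creutzig, A.~Linshaw, \emph{$W$-algebras as coset vertex algebras}, Invent. Math. 218 (2019).

\bibitem[AF]{AF} T.~Arakawa, E.~Frenkel, \emph{Quantum Langlands duality of representations of $\sW$-algebras}, Compos. Math. 155 (2019); arXiv:1807.01536.

\bibitem[ALSW]{ALSW} R.~Allen, S.~Lentner, C.~Schweigert, S.~Wood, \emph{Duality structures for representation categories of vertex operator algebras and the Feigin--Fuchs boson}, Selecta Math. 31 (2025).

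\bibitem[APRY]{APRY} D.~Adamovi\'c, M.~Peng, G.~Radobolja, J.~Yang, \emph{The tensor category for $W(2,2)$-vertex algebra}, arXiv:2609.02202.

\bibitem[Ar1]{Ar1} T.~Arakawa, \emph{Representation theory of $\sW$-algebras}, Invent. Math. 169 (2007).

\bibitem[Ar2]{Ar2} T.~Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[Ar3]{Ar3} T.~Arakawa, \emph{Rationality of $W$-algebras: principal nilpotent cases}, Ann. of Math. 182 (2015).

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Instanton moduli spaces and $\sW$-algebras}, Ast\'erisque 385 (2016).

\bibitem[BPZ]{BPZ} A.~Belavin, A.~Polyakov, A.~Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B 241 (1984).

\bibitem[BS]{BS} P.~Bouwknegt, K.~Schoutens, \emph{$\sW$ symmetry in conformal field theory}, Phys. Rep. 223 (1993).

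\bibitem[CDN]{CDN} T.~Creutzig, G.~Dhillon, S.~Nakatsuka, \emph{The Kazhdan--Lusztig category of $W$-algebras of simply-laced Lie algebras at irrational levels}, arXiv:2603.04667.

\bibitem[CG]{CG} T.~Creutzig, D.~Gaiotto, \emph{Vertex algebras for S-duality}, Comm. Math. Phys. 379 (2020).

\bibitem[CJORY]{CJORY} T.~Creutzig, C.~Jiang, F.~Orosz Hunziker, D.~Ridout, J.~Yang, \emph{Tensor categories arising from the Virasoro algebra}, Adv. Math. 380 (2021).

\bibitem[CMY]{CMY} T.~Creutzig, R.~McRae, J.~Yang, \emph{Ribbon tensor structure on the full representation categories of the singlet vertex algebras}, Adv. Math. 413 (2023).

\bibitem[DR]{DR} G.~Dhillon, S.~Raskin, \emph{Localization for affine $\sW$-algebras}, arXiv version of October 2020.

\bibitem[EP]{EP} P.~Etingof, D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in semisimple braided categories}, arXiv:2412.17681.

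\bibitem[FBZ]{FBZ} E.~Frenkel, D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FF]{FF} B.~Feigin, D.~Fuchs, \emph{Representations of the Virasoro algebra}, in Representation of Lie groups and related topics, Gordon and Breach, 1990.

\bibitem[FG]{FG} E.~Frenkel, D.~Gaiotto, \emph{Quantum Langlands dualities of boundary conditions, $D$-modules, and conformal blocks}, Commun. Number Theory Phys. 14 (2020).

\bibitem[FL]{FL} V.~Fateev, S.~Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Internat. J. Modern Phys. A 3 (1988).

\bibitem[Fr]{Fr} E.~Frenkel, \emph{Determinant formulas for the free field representations of the Virasoro and Kac--Moody algebras}, Phys. Lett. B 286 (1992).

\bibitem[GM]{GM} S.~Gelfand, Yu.~Manin, \emph{Methods of homological algebra}, 2nd ed., Springer, 2003.

\bibitem[Hu]{Hu} Y.-Z.~Huang, \emph{$C_1$-cofiniteness and vertex algebraic tensor category theory}, arXiv preprint, 2025.

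\bibitem[IK]{IK} K.~Iohara, Y.~Koga, \emph{Representation theory of the Virasoro algebra}, Springer, 2011.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras I--IV}, J. Amer. Math. Soc. 6--7 (1993--1994).

\bibitem[Li]{Li} H.~Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).

\bibitem[Mi]{Mi} M.~Miyamoto, \emph{$C_1$-cofiniteness and fusion products for vertex operator algebras}, in Conformal field theories and tensor categories, Springer, 2014.

\bibitem[MN]{MN} R.~McRae, C.~Negron, \emph{Cocompletions for non-abelian vertex tensor categories}, arXiv preprint, 2025.

\bibitem[Na]{Na} W.~Nahm, \emph{Quasi-rational fusion products}, Internat. J. Modern Phys. B 8 (1994).

\bibitem[Wa]{Wa} W.~Wang, \emph{$\sW_{1+\infty}$ algebra, $\sW_3$ algebra, and Friedan--Martinec--Shenker bosonization}, Comm. Math. Phys. 195 (1998).

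\end{thebibliography}

\end{document}
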